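\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HR}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\KI}{K\mathbin{\widetilde\times}I}
\newcommand{\irr}{$\mathbb{P}^2$-irreducible}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Non-orientable 3-manifolds of complexity up to $7$,\\ without a census}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the classification, due to Amendola--Martelli and to Burton, of the closed non-orientable \irr\ 3-manifolds of complexity at most $7$. The earlier proofs rest on computer enumerations; this one uses no census. A count of edge degrees shows that the Stiefel-Whitney surface of some minimal triangulation consists of tori. A count of letters in two dual presentations then shows that its complement is an $I$-bundle or the trefoil exterior.
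\end{abstract}

\section*{Introduction}

Very few closed non-orientable \irr\ 3-manifolds can be built from a small number of tetrahedra: none from five or fewer, and only eight from seven or fewer. We prove this here by a direct argument.

The list was found independently by Burton~\cite{Bu:seven} and by Amendola and Martelli~\cite{AM:seven}. Burton enumerates the triangulations by computer, and has since reached eleven tetrahedra~\cite{Bu:eleven}. Amendola and Martelli prove that the complexity $c$ of the orientable double cover satisfies $c(\widetilde M)\leqslant 2c(M)-5$. They then search for free orientation-reversing involutions in the computer census~\cite{MP:nine} of the roughly $1900$ orientable manifolds with $c\leqslant 9$. That search requires geometric decompositions of non-orientable manifolds and the symmetries of four hyperbolic ones. We use none of these ingredients, and we know of no earlier proof that avoids a computer enumeration. Besides classical 3-manifold theory, we quote only basic properties of minimal triangulations, all proved by hand in the literature.

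We cut $M$ along the Stiefel-Whitney surface of a suitable minimal triangulation and identify the resulting manifold $N$. Table~\ref{table} shows the outcome.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|l|l}
$N$ & $c(M)=6$ & $c(M)=7$\\ \hline
$T\times I$ & flat, or one Sol manifold & one Sol manifold\\
$\KI$ & flat & \\
trefoil exterior & & two $\HR$ manifolds
\end{tabular}
\end{center}
\caption{The manifold $M$ in terms of the complement $N$.}\label{table}
\end{table}

The closest earlier work is~\cite{AM:six}, where Amendola and Martelli treat $c\leqslant 6$. The plan of reducing the Stiefel-Whitney surface to tori and cutting along it is theirs; they identify $N$ from the list of small bricks in~\cite{MP:nine}. Counting the degrees of even edges and removing edges of degree four is a method of Jaco, Rubinstein and Tillmann~\cite{JRT:lens,JRT:norm} for orientable manifolds. Our weight of a presentation is a variant of Delzant's $T$-invariant~\cite{De}. The spines giving the upper bounds are essentially those of~\cite{AM:six,MP:nine,MP:geom}. The main new steps are the treatment of degenerate edges of degree four and Lemma~\ref{dual:lemma}, which replaces the list of bricks.

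Section~\ref{main:sec} states the theorem and derives it from Lemma~\ref{tori:lemma} and Proposition~\ref{N:prop}. These are proved in Sections~\ref{SW:sec} and~\ref{N:sec}. The Appendix contains an elementary fact on group presentations.

\section{Main statement}\label{main:sec}

Throughout, $M$ is a closed connected non-orientable \irr\ 3-manifold and $G=\pi_1(M)$. Since $H_1(M)$ is infinite, $M$ is aspherical, so $G$ is not virtually cyclic. We write $T$ for the torus, $\KI$ for the orientable $I$-bundle over the Klein bottle, and $X=\big(D,(2,1),(3,1)\big)$ for the trefoil exterior. Let $M_k$ be the torus bundle with monodromy $A_k=\mat k110$.

\begin{theorem}\label{main:thm}
We always have $c(M)\geqslant 6$. Equality holds exactly for the four flat non-orientable manifolds and the {\rm Sol} manifold $M_1$. We have $c(M)=7$ exactly for the {\rm Sol} manifold $M_2$ and the two non-orientable Seifert manifolds of type $\HR$
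$$\big(\RP^2,(2,1),(3,1)\big)\quad\text{and}\quad\big(\bar D,(2,1),(3,1)\big).$$
\end{theorem}

Here $\bar D$ is the disc with reflector boundary. Each symbol names the unique closed non-orientable manifold with a fixed-point-free circle action over the indicated orbifold. Uniqueness is part of the classification in~\cite{Or,Fi}.

\paragraph{Spines and triangulations}
A polyhedron is \emph{simple} if all its links embed in the complete graph on four vertices. Its \emph{vertices} are the points whose link is that whole graph. A \emph{spine} of $M$ is a simple polyhedron whose complement is an open ball, and $c(M)$ is the least number of vertices of a spine. For our $M$, this is also the least number of tetrahedra in a triangulation, where faces of a tetrahedron may be glued to each other. Every minimal triangulation has one vertex. See~\cite{Ma,MP:dec} and~\cite[Section~2]{Bu:face}.

\paragraph{Cutting along the Stiefel-Whitney surface}
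Fix a minimal triangulation. It has $n=c(M)$ tetrahedra and $n+1$ edges. An oriented edge represents an element of $G$, and is \emph{odd} or \emph{even} according to whether that element reverses or preserves orientation. We identify the vertices of the universal cover with $G$, and color them black and white so that the odd edges are those joining different colors. A tetrahedron has $k=0$, $3$ or $4$ odd edges, and we call it a \emph{$k$-tetrahedron}. Let $n_k$ be the number of these and $m\geqslant 1$ the number of odd edges.

In the dual spine $P$, the faces dual to the odd edges form a closed surface $\Sigma$, Poincar\'e dual to $w_1(M)$. It has $m$ faces, $n_3$ trivalent vertices and $n_4$ four-valent ones. So $n_3$ is even and
\begin{equation}\label{chi:eq}
\chi(\Sigma)=m-\tfrac12n_3-n_4 .
\end{equation}
The simplices with no odd edge form a subcomplex $L$, which has
\begin{equation}\label{L:eq}
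n_0\text{ tetrahedra},\qquad 2n_0+\tfrac12n_3\text{ triangles},\qquad n_0+\tfrac12n_3+1-\chi(\Sigma)\text{ edges}.
\end{equation}
Cutting $M$ along $\Sigma$ gives a compact manifold $N$ that deformation retracts onto $L$. Hence $N$ is connected and orientable. We recover $M=N/\tau$ by gluing $\partial N$ to itself with a free involution $\tau$.

The surface $\Sigma$ is orientable, because $w_1(M)$ restricts to $w_1$ of its normal bundle. Its components are non-separating, so none is a sphere. Thus $\chi(\Sigma)$ is even and at most $0$, and it vanishes only if $\Sigma$ consists of tori.

\begin{lemma}\label{tori:lemma}
If $c(M)\leqslant 7$, some minimal triangulation of $M$ has $\chi(\Sigma)=0$.
\end{lemma}

A \emph{$\theta$-graph} is a trivalent graph in $T$ whose complement is one disc. It is determined up to isotopy by its three slopes, which span a triangle of the Farey tessellation. Let $d$ denote distance in the tree dual to this tessellation.

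\begin{prop}\label{N:prop}
Suppose $n\leqslant 7$, and take a minimal triangulation with $\chi(\Sigma)=0$ and with $n_3$ as small as possible. Then $n\geqslant 6$ and one of the following holds:
\begin{itemize}
\item $N=T\times I$, and if $\tau$ exchanges the two boundary tori, the monodromy $A$ of $M$ satisfies $d(\theta,A\theta)\leqslant n-5$ for some $\theta$-graph $\theta$;
\item $N=\KI$;
\item $N=X$ and $n=7$.
\end{itemize}
\end{prop}

We postpone these two proofs and deduce the theorem.

\paragraph{Graphs and involutions on the torus}
A free involution of $T$ with orientable quotient is conjugate, by a map isotopic to the identity, to the translation by $\gamma/2$ for some primitive $\gamma\in H_1(T)$. Only the class of $\gamma$ modulo $2$ matters. So we may assume that $\tau$ is such a translation on every boundary torus that it preserves.

\begin{lemma}\label{theta:lemma}
Let $\theta$ and $\theta'$ be $\theta$-graphs.
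\begin{enumerate}
\item If they are transverse and $d(\theta,\theta')=\delta\geqslant1$, they cross at least $\delta+1$ times.
\item If $d(\theta,\theta')\leqslant1$, they can be isotoped to cross twice. Given a translation $\tau$ of order two, $\theta$ can be isotoped to cross $\tau\theta$ twice.
\item The map $A_k$ moves both $\theta$-graphs containing the coordinate slopes by distance $|k|$. If $\det A=-1$ and $d(\theta,A\theta)\leqslant2$, then either $A^2=1$, or $A$ is conjugate to some $A_k$ with $|k|=d(\theta,A\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose coordinates in which $\theta$ has slopes $(1,0),(0,1),(1,-1)$ and the first step towards $\theta'$ replaces $(1,-1)$ by $(1,1)$. Each later step introduces the sum of the newest slope and another non-negative one. So $\theta'$ has a slope $(p,q)$ with $p+q\geqslant\delta+1$, and this slope meets $(1,-1)$ at least $p+q$ times.

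(2) A $\theta$-graph with slopes $v,v'$ is a small perturbation of the wedge of two straight circles with these slopes. The wedge meets its translate by $(v+v')/2$ in two points. The three pairs of slopes of $\theta$ give all three translations of order two.

(3) The graphs $\theta_j$ with slopes $(1,0),(j,1),(j+1,1)$ form a line in the tree, and $A_k$ sends $\theta_0,\theta_{-1}$ to $\theta_k,\theta_{k-1}$. Graphs at distance at most $2$ share a slope, so $Av=v'$ for some slopes $v,v'$ of $\theta$. If $v'=\pm v$, the eigenvalues of $A$ are $1$ and $-1$. Otherwise $A=A_k$ in the basis $(v',v)$.
\end{proof}

\paragraph{Upper bounds}
For any $N$ bounded by tori, a \emph{skeleton} is a properly embedded simple polyhedron $Q$ that meets each boundary torus in a $\theta$-graph, such that $N\setminus(Q\cup\partial N)$ is an open ball. Suppose that $Q$ has $v$ vertices, that $\partial N$ has $h$ components, and that $\partial Q$ crosses $\tau(\partial Q)$ twice on each of them. Then $Q\cup\partial N$ projects to a spine of $N/\tau$ with $v+3h$ vertices.

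\begin{prop}\label{upper:prop}
The four flat manifolds and $M_1$ have $c\leqslant6$. The other three manifolds of Theorem~\ref{main:thm} have $c\leqslant7$.
\end{prop}
\begin{proof}
The manifold $T\times I$ has the skeleton $\theta\times I$, with no vertices. It also has a skeleton with one vertex joining any two $\theta$-graphs at distance $1$. By Lemma~\ref{theta:lemma}, we get $c\leqslant6$ for $M_0$, $M_1$ and the bundle with monodromy $\mat100{-1}$, and $c\leqslant7$ for $M_2$.

Next, cut a triangular prism into three tetrahedra and identify its top and bottom. The boundary of this solid torus consists of three vertical annuli, each made of two triangles. Folding an annulus by the free involution that exchanges its triangles creates a singular fiber of order $2$. Alternatively, we may glue to the annulus the one-tetrahedron solid torus, so that its edge winding three times around the core is vertical. This creates a singular fiber of order $3$. Treating two of the annuli in these ways, we get one-vertex triangulations of $\KI=\big(D,(2,1),(2,1)\big)$ and of $X$, with $3$ and $4$ tetrahedra. Their duals are skeleta. By Lemma~\ref{theta:lemma}(2), every translation $\tau$ of order two gives
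$$c\big((\KI)/\tau\big)\leqslant6\qquad\text{and}\qquad c(X/\tau)\leqslant7.$$

It remains to name these quotients. If $\tau$ is the translation by $\gamma/2$, then $H_1(N/\tau)$ is $H_1(N)\oplus\Z y$ modulo the relation $2y=\gamma$.

The manifold $\KI$ is flat with geodesic boundary, so its quotients are flat. Its group is $\langle a,s\mid asa^{-1}=s^{-1}\rangle$, with peripheral subgroup $\langle a^2,s\rangle$. The choices $\gamma=a^2$ and $\gamma=s$ give homology $\Z\oplus\Z_2^2$ and $\Z\oplus\Z_4$. The two bundles above with monodromy of order two are flat, with homology $\Z^2$ and $\Z^2\oplus\Z_2$. There are exactly four closed flat non-orientable 3-manifolds~\cite[Section~3.5]{Wo}, so we have found them all.

The circle action on $X$ descends to $X/\tau$. If $\gamma$ is the fiber modulo $2$, the base becomes $\bar D$. Otherwise $\tau$ acts antipodally on the boundary of the base, which becomes $\RP^2$. So the quotients $X/\tau$ are precisely the two Seifert manifolds of the theorem.
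\end{proof}

\begin{proof}[Proof of \ref{main:thm}]
Suppose $n=c(M)\leqslant7$. By Lemma~\ref{tori:lemma}, Proposition~\ref{N:prop} applies, so $n\geqslant6$.

If $N=X$, then $n=7$ and $M$ is one of the two Seifert manifolds. If $N=\KI$, or if $N=T\times I$ and $\tau$ preserves both boundary tori, then $M$ inherits a flat metric from $N$. Otherwise $M$ is a torus bundle whose monodromy has determinant $-1$. By Lemma~\ref{theta:lemma}(3), it is flat or equal to $M_k$ with $1\leqslant|k|\leqslant n-5$. Moreover $M_{-k}=M_k$, since $A_{-k}$ is conjugate to $A_k^{-1}$.

The eight manifolds are covered by $\mathbb{R}^3$, hence \irr. They are pairwise distinct: their geometries separate the three families, and in each non-flat family the homology groups are $\Z$ and $\Z\oplus\Z_2$. Proposition~\ref{upper:prop} completes the proof.
\end{proof}

\section{Stiefel-Whitney tori}\label{SW:sec}

In this section we prove Lemma~\ref{tori:lemma}. We assume $n\geqslant3$, which by~\eqref{chi:eq} is automatic when $\chi(\Sigma)<0$.

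\paragraph{Edges of low degree}
The \emph{wedges} of an edge are the edges of the abstract tetrahedra that are identified to it. They are cyclically ordered, and their number is the \emph{degree}. We use the following facts on minimal triangulations of closed \irr\ manifolds with $n\geqslant3$, from~\cite[Section~2]{Bu:face}.
\begin{itemize}
\item No edge has degree $1$ or $2$, and no edge of degree $3$ lies in three distinct tetrahedra.
\item No triangle is a \emph{cone}, that is, has two sides identified by a map fixing their common corner.
\end{itemize}

An edge of degree $4$ in four distinct tetrahedra is the axis of an octahedron. A \emph{4-4 move} replaces this axis by a diagonal of its link, and gives another minimal triangulation. Each edge of the link gains a wedge. The only other edges affected are the four joining the old axis to the link vertices off the new axis, and these each lose a wedge.

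A tetrahedron is \emph{self-glued} if two of its faces are glued together.

\begin{lemma}\label{three:lemma}
A self-glued tetrahedron lifts to $[1,a,a^2,a^3]$ for some even edge $a$, so it is a $0$-tetrahedron. An edge of degree $3$ is the edge $a^2$ of a self-glued tetrahedron $\Delta$, and its third wedge lies in a tetrahedron $\Delta'$ glued to $\Delta$ along two faces. In that case $\Delta\cup\Delta'$ contains five wedges of $a$, and $a$ has degree at least $6$.
\end{lemma}
\begin{proof}
Of the six ways to glue two faces, one folds their common edge onto itself, which is not allowed. Three fix an end of that edge and create a cone. The other two are $[0,1,2]\to[1,2,3]$ up to renumbering, and this gluing is compatible with an orientation of the tetrahedron.

An edge of degree $3$ has two consecutive wedges in one tetrahedron $\Delta$. So $\Delta$ is self-glued, and the edge is $a$ or $a^2$. As $n\geqslant 3$, the other two faces of $\Delta$ are glued to the outside. The edge $a$ has three wedges in $\Delta$ and meets these faces, so our edge is $a^2$, and both faces are glued to the tetrahedron $\Delta'$ containing its third wedge. They give two further wedges of $a$ in $\Delta'$. If $a$ had degree $5$, these two would be consecutive. Then $\Delta'$ would be self-glued and $n=2$.
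\end{proof}

\begin{lemma}\label{four:lemma}
Let $x$ be an edge of degree $4$ whose wedges all lie in $4$-tetrahedra, but not in four distinct ones. Then the link of $[1,x]$ is
$$(g,\ gx,\ g^{-1}x,\ g^{-1})\ \text{ if $x$ is even},\qquad (g,\ gx,\ g^{-1},\ g^{-1}x)\ \text{ if $x$ is odd},$$
where $g\in G$ carries the tetrahedron of the third wedge to that of the first. The element $g$ is odd in the first case and even in the second.
\end{lemma}
\begin{proof}
Let $(p_1,p_2,p_3,p_4)$ be the link. No $4$-tetrahedron is self-glued, so we may assume that some $g$ carries $[1,x,p_3,p_4]$ to $[1,x,p_1,p_2]$.

We claim that the two wedges are opposite edges of this tetrahedron. This is clear if $x$ is even. If $x$ is odd, the colors of the $p_i$ alternate. A triangle containing $x$ twice is not a cone, so it has lifts $[1,x,x^2]$ and $[x^{-1},1,x]$. The vertices $x^2$ and $x^{-1}$ have different colors, so they are consecutive in the link. The tetrahedron between them would be self-glued, which proves the claim.

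After reversing the cyclic order if necessary, $p_1=g$ and $p_2=gx$. Comparing orientations, we see that $(gp_3,gp_4)$ is $(1,x)$ if $g$ is even and $(x,1)$ if $g$ is odd. If $x$ is even, $p_1$ and $1$ have different colors, so $g$ is odd. If $x$ is odd, $p_1$ and $p_3$ have the same color, so $p_3=g^{-1}$ and $g$ is even.
\end{proof}

We call such an edge \emph{degenerate}. It has two wedges in a \emph{middle} tetrahedron, whose four faces are glued to the tetrahedra of the other two wedges. These two \emph{side} tetrahedra are distinct, since $n\geqslant 3$.

\paragraph{Counting even wedges}
We record the link of an even edge as a cyclic word in the colors $B$ and $W$, taking the ends of the edge to be black. The edge is \emph{isolated} if its link is all white, that is, if it lies in no triangle of $L$. It is \emph{mixed} if both colors occur.

\begin{lemma}\label{count:lemma}
If $n\leqslant7$ and $\chi(\Sigma)<0$, then $\chi(\Sigma)=-2$, $n_0=n_3=0$ and $n\geqslant6$.
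\end{lemma}
\begin{proof}
The even edges have $6n_0+3n_3+2n_4$ wedges in all. By~\eqref{L:eq},
$$E:=\sum_{e\text{ even}}(\deg e-4)=2n-n_3-4+4\chi(\Sigma)\leqslant 2-n_3 .$$
Distinct edges of degree $3$ give disjoint pairs $\Delta,\Delta'$ in Lemma~\ref{three:lemma}, for otherwise $M$ would consist of at most three $0$-tetrahedra. An edge $a$ arising from $k\geqslant1$ such pairs has degree at least $\max(6,5k)>4+k$. So $E\geqslant0$, with equality only if all even edges have degree $4$.

Therefore $\chi(\Sigma)=-2$, $n\geqslant6$ and $n_3\leqslant2$. If $n_3=0$, then $n_0=0$ by connectedness and we are done. Suppose $n_3=2$. Then $n=7$, \emph{all even edges have degree $4$}, and $n_4\geqslant2$ by~\eqref{chi:eq}.

A mixed edge has at least two wedges in $3$-tetrahedra, so there are at most three mixed edges. If one of them meets a $4$-tetrahedron, its link is $BWWW$ or $BBWW$, and it has two such wedges or one, respectively. If $BWWW$ occurs, the two $3$-tetrahedra share their even face, so $n_0=0$ and $n_4=5$. In every case, mixed edges account for fewer than the $2n_4$ even wedges of the $4$-tetrahedra. So an isolated edge exists. Some $4$-tetrahedron then has one isolated edge $e$ and one mixed edge $f$, for otherwise the tetrahedra containing isolated edges would be glued only to each other.

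The four tetrahedra around $f$ are distinct. Consecutive ones differ by Lemma~\ref{three:lemma}, since at most one wedge of $f$ lies in a $0$-tetrahedron. Opposite ones have different types, except for the two $3$-tetrahedra of a link $BBWW$. If these coincided, their even face would contain $f$ twice, and so would the adjacent $0$-tetrahedron, which is false.

Perform a 4-4 move on $f$, choosing a new axis with two white ends if the link is $BWWW$. Inspecting the colors shows that $n_3$ and $\chi(\Sigma)$ are unchanged, so again all even edges have degree $4$. But $e$ lies on the link of $f$ and gains a wedge. It loses none, because an edge joining $f$ to its link is odd or lies in a triangle of $L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{tori:lemma}]
Take a minimal triangulation with $\chi(\Sigma)<0$. By Lemma~\ref{count:lemma} and~\eqref{L:eq}, it consists of $4$-tetrahedra and has three even edges. Their degrees are at least $4$ and add up to $2n\in\{12,14\}$, so one of them, $e$, has degree $4$. A 4-4 move on an even edge replaces four $4$-tetrahedra by four $3$-tetrahedra and makes $\chi(\Sigma)=0$. So we assume that all even edges of degree $4$ are degenerate, and seek a contradiction.

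Label each tetrahedron by its two even edges. By Lemma~\ref{four:lemma}, the tetrahedra around $e$ are $(e,e)$, $(e,f)$ and $(e,f')$, where for an odd edge $g$ we have
$$f=g^2,\qquad f'=e^{-1}g^2e \qquad\text{in }G.$$
By connectedness, the even edges and $g$ generate $G$. We show that $f,f'$ are distinct edges and that $e\in\langle g\rangle$. Then $G$ is cyclic, which is impossible.

\emph{Suppose $n=6$.} All three even edges are degenerate. If $f$ and $f'$ were the same edge, the tetrahedra $(e,e),(e,f),(e,f),(f,f)$ would be glued only to each other. So they are distinct. Lemma~\ref{four:lemma} shows that in a side tetrahedron, the edge opposite to the degenerate one lies in a face whose two odd edges are identified, and is the square of that odd edge. Now $[1,e,g^{-1},g]$ is also a side tetrahedron of $f$, and both of its faces containing $e$ contain $g$. Hence $e=g^{\pm2}$.

\emph{Suppose $n=7$.} The $m=5$ odd edges have even degrees adding up to $28$, so one of them has degree $4$. It is degenerate, since a 4-4 move on it would give $\chi(\Sigma)=-2$ and $n_3=2$, against Lemma~\ref{count:lemma}. By Lemma~\ref{four:lemma}, its three tetrahedra all have the same label $(u,v)$. Even edges have degree at most $6$, so if $u=v$ these tetrahedra would be glued only to each other. Thus $u\neq v$. Neither $u$ nor $v$ is degenerate, so both have degree $5$ and $e$ is the third even edge.

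We have now met six tetrahedra. The three wedges of $u$ just found are consecutive, and likewise for $v$. So the seventh tetrahedron is not $(u,u)$ or $(v,v)$, as it would be self-glued. It is therefore $(u,v)$, and $\{f,f'\}=\{u,v\}$. The link of $f'$ is a null-homotopic loop made of four copies of $f$ and one of $e$. Hence $e\in\langle f\rangle\subset\langle g\rangle$.
\end{proof}

\section{The complement}\label{N:sec}

In this section we prove Proposition~\ref{N:prop}, keeping its hypotheses. We use two standard facts on compact orientable irreducible 3-manifolds, from~\cite[Chapters~7, 9, 10]{He} and~\cite{Wa}.
\begin{itemize}
\item If the boundary is non-empty and incompressible, the fundamental group is torsion-free and is not a non-trivial free product.
\item If the fundamental group is that of $T\times I$, $\KI$ or $X$, then the manifold is $T\times I$, $\KI$ or $X$, respectively.
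\end{itemize}

\paragraph{The boundary of $N$}
The faces of $P$ dual to even edges form a polyhedron $Q\subset N$. Its boundary $\Gamma=Q\cap\partial N$ is a trivalent graph with one vertex for each $3$-tetrahedron, together with one circle for each isolated edge. The graphs $\Gamma$ and $\tau\Gamma$ cross in $2n_4$ points and cut $\partial N$ into the lifts of the faces of $\Sigma$.

\begin{lemma}\label{boundary:lemma}
The manifold $N$ is irreducible, its boundary is incompressible, and no edge is isolated. Each torus $C\subset\partial N$ contains a component $\Gamma_C$ of $\Gamma$ whose complement in $C$ consists of discs. This component has at least two vertices, and crosses $\tau\Gamma_{\tau C}$ at least twice.
\end{lemma}
\begin{proof}
A ball in $M$ contains no non-separating closed surface, so $N$ is irreducible. If $\partial N$ were compressible, $N$ would be a solid torus. Then $G$ would be a proper quotient of $\pi_1(\Sigma)=\Z^2$, hence virtually cyclic. An isolated edge would give a free factor $\Z$ of $\pi_1(N)=\pi_1(L)$, which is impossible.

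A loop in $C\setminus\Gamma$ can be pushed into the ball $M\setminus P$, so it is trivial in $N$ and hence in $C$. This gives $\Gamma_C$. As $\Gamma_C$ carries $H_1(C)$, it has at least two vertices, and it still contains an essential loop after an edge is deleted. Every essential loop meets $\tau\Gamma_{\tau C}$, so at least two edges of $\Gamma_C$ are crossed.
\end{proof}

If $\partial N$ has $h$ components, we get
\begin{equation}\label{h:eq}
n_3\geqslant2h,\qquad n_4\geqslant h .
\end{equation}
So $h\leqslant2$ and $n\geqslant3$, and the results of Section~\ref{SW:sec} apply.

Suppose that $C$ contains only two vertices of $\Gamma$, so that $\Gamma\cap C$ is a $\theta$-graph. The retraction $N\to L$ maps the dual triangulation of $C$ onto the even faces $F,F'$ of the two corresponding $3$-tetrahedra. Since $C$ is incompressible, $F\neq F'$, and both triangles have the same three distinct edges $x_1,x_2,x_3$. These represent the slopes of the $\theta$-graph and generate $\pi_1(C)=\Z^2$.

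\begin{lemma}\label{product:lemma}
Let $L'\subset L$ be a subcomplex containing $F$ and $F'$, with $z\leqslant1$ tetrahedra and $2+2z$ triangles. Then its triangles are $F,F'$ if $z=0$, and the four faces of the tetrahedron if $z=1$. All their edges lie in $\langle x_1,x_2,x_3\rangle\subset\pi_1(L')$.
\end{lemma}
\begin{proof}
Let $z=1$. A self-glued tetrahedron has three triangles, whose edges lie in a cyclic group. None is $F$ or $F'$, so $L'$ would have five triangles. Hence the tetrahedron has four distinct faces. Two of them are $F$ and $F'$, and these contain five of its six edges.
\end{proof}

\begin{lemma}\label{one:lemma}
If $n_4=1$, then $n_3=2$.
\end{lemma}
\begin{proof}
Otherwise $n_3\in\{4,6\}$. By~\eqref{h:eq}, $\partial N$ is a single torus $C$, and both crossing points lie on $\Gamma_C$. Since $\Gamma\cup\tau\Gamma$ is connected, $\Gamma=\Gamma_C$. Deleting the two crossed edges leaves $n_3$ vertices and $\frac32n_3-2$ edges, hence at least $\frac12n_3-1$ independent cycles. Every embedded cycle among these misses $\tau\Gamma$, so it bounds a disc missing $\tau\Gamma$. Thus at least $\frac12n_3-1$ regions of $C\setminus\Gamma$ have closure disjoint from $\tau\Gamma$.

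Such a region is dual to an odd edge that lies only in $3$-tetrahedra. Its boundary is embedded, because no triangle is a cone, and has length at least $4$, by Lemma~\ref{three:lemma}. We claim that some such length equals $4$. This is clear if $n_3=4$. If $n_3=6$, take two such regions, of lengths $l,l'$. They share $s$ edges, which are pairwise disjoint, so $2s\leqslant l,l'\leqslant6$. Also $l+l'-s\leqslant7$. If $l,l'\geqslant5$, we get $s=3$ and $l=l'=6$, contradicting the last inequality.

We have found an odd edge of degree $4$ in four distinct $3$-tetrahedra. A 4-4 move on it preserves $\chi(\Sigma)$ and lowers $n_3$ by two, against our choice of triangulation.
\end{proof}

\paragraph{Two dual presentations}
Consider a presentation with $r+1$ generators and $r$ relators, each a possibly unreduced word of length at least $2$. Its \emph{weight} is the total length of the relators minus $2r$. For example, $r$ triangular relators have weight $r$.

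\begin{lemma}\label{dual:lemma}
If $n_3=2$, then $\pi_1(N)$ has a presentation of weight at most $n_0-1$.
\end{lemma}
\begin{proof}
By~\eqref{L:eq}, besides $x_1,x_2,x_3$ the complex $L$ has $n_0-1$ edges, which we call \emph{inner}. The $0$-tetrahedra and the $2n_0-1$ triangles of $L$ other than $F,F'$ are the vertices and edges of a graph $\Lambda$. This graph is connected, since each component meets $F\cup F'$ in a positive even number of faces. Choose a maximal tree in $\Lambda$, and call the $n_0$ triangles outside it \emph{spare}. We obtain two presentations of $\pi_1(N)$.

For the first, collapse the tetrahedra of $L$, entering through $F$ and following the tree. The generators are the edges of $L$. The relators are $F'$ and the spare triangles.

For the second, note that $N$ deformation retracts onto $Q$, since $\partial N\setminus\Gamma$ is one disc. The three faces of $Q$ dual to the $x_i$ collapse from $\Gamma$. This leaves $\Lambda$ with one disc attached for each inner edge. So the generators are the spare triangles, and the relators are the inner edges. A triangle occurs in the relator of an edge as many times as that edge occurs in the triangle.

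If an inner edge occurs exactly once in the spare triangles, delete it and its triangle from both presentations. In the first, this removes a generator with the only relator containing it. In the second, it removes a generator that is killed by a relator of length one. Repeat as long as possible. We are left with $z\leqslant n_0$ spare triangles and $z-1$ inner edges. Each of these edges occurs at least twice, because a generator absent from all relators would span a free factor.

Let $\beta$ be the total number of occurrences of $x_1,x_2,x_3$ in the remaining spare triangles. The second presentation has weight
$$(3z-\beta)-2(z-1)=z+2-\beta,$$
so we are done if $\beta\geqslant3$. If $\beta\leqslant2$, we may assume that $x_1$ does not occur and $x_2$ occurs at most once. Delete $x_1$ and $F'$ from the first presentation. Now $x_2$ occurs exactly once, again because there is no free factor. Deleting it with its triangle leaves a presentation of weight $z-1$.
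\end{proof}

\begin{lemma}\label{rank:lemma}
If $n_3=2$ and $\dim H^1(N;\Z_2)\geqslant2$, then $N=\KI$.
\end{lemma}
\begin{proof}
Restriction to $H^1(\partial N;\Z_2)$ has rank one, so some $\psi\neq0$ vanishes on $x_1,x_2,x_3$. The $\psi$-odd edges are inner, and determine a closed normal surface $S\subset N$. Among the $n_0\leqslant4$ tetrahedra of $L$, say that $z$ miss $S$, $t$ meet it in a triangle and $q$ in a quadrilateral.

We have $q\geqslant1$, since $S$ meets an edge just once and so is not a union of vertex links. Also $t$ is even, and positive by connectedness. So $t=2$ and $z+q\leqslant2$. The subcomplex $L'\subset L$ disjoint from $S$ then has $z\leqslant1$ tetrahedra and $2+2z$ triangles, and Lemma~\ref{product:lemma} applies.

Suppose that an edge $e$ of $L'$ lies in no triangle of $L'$. Then all its wedges lie in the $q\leqslant2$ tetrahedra containing quadrilaterals, at most two in each. Its degree is not $4$, or these tetrahedra would be glued only to each other. So it has degree $3$, which forces $q=2$ and $z=0$. By Lemma~\ref{three:lemma}, $e=a^2$ in a self-glued tetrahedron, and $\psi(a)=1$. As $\pi_1(N)$ is torsion-free, $a,a^2,a^3$ are three distinct inner edges, hence all the inner edges. Since $z=0$, the triangle $F$ is a face of a tetrahedron meeting $S$ in a triangle. So each $x_i$ is a product of two inner edges, and $\pi_1(\partial N)$ is cyclic. This is absurd.

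Hence $\pi_1(L')=\langle x_1,x_2,x_3\rangle=\Z^2$. The manifold obtained by cutting $N$ along $S$ retracts onto $L'$, and is irreducible because the components of $S$ are non-separating. So it is $T\times I$. Therefore $N$ is an orientable twisted $I$-bundle with torus boundary, that is, $N=\KI$.
\end{proof}

\begin{proof}[Proof of \ref{N:prop}]
\emph{Suppose that $\partial N$ has two components.} By~\eqref{h:eq}, $n_3=4$, $n_4\geqslant2$ and $n_0\leqslant1$, so $n\geqslant6$. The graph $\Gamma$ consists of two $\theta$-graphs $\theta,\theta'$. Lemma~\ref{product:lemma} applies to $L$ and gives $\pi_1(N)=\Z^2$, so $N=T\times I$.

The two boundary tori map to the same two triangles if $n_0=0$, and to complementary pairs of faces of the tetrahedron if $n_0=1$. In the second case $\theta$ and $\theta'$ share at least two slopes. So $d(\theta,\theta')\leqslant n_0$. If $\tau$ exchanges the tori, then $\tau\theta$ crosses $\theta'$ in $n_4$ points. Lemma~\ref{theta:lemma}(1) gives
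$$d(\theta,A\theta)\leqslant n_0+n_4-1=n-5 .$$

\emph{Suppose that $\partial N$ is connected and $n_3=2$.} By Lemma~\ref{dual:lemma}, $\pi_1(N)$ has a presentation of weight at most $n_0-1\leqslant n-4\leqslant 3$. Proposition~\ref{short:prop} in the Appendix and Lemma~\ref{rank:lemma} show that $n\geqslant6$, and that either $N=\KI$, or $n=7$ and $N=X$.

\emph{Suppose that $\partial N$ is connected and $n_3\geqslant4$.} By Lemma~\ref{one:lemma}, $n_4\geqslant2$. So $n_3=4$ and $n_0\leqslant n-6\leqslant1$. If $n_0=0$, then $L$ is a presentation of weight $2$, and $N=\KI$ by Proposition~\ref{short:prop}.

If $n_0=1$, then $n=7$ and $L$ has four edges and four triangles. If its tetrahedron is not self-glued, one of the four edges occurs in it only once. Collapsing the tetrahedron and then that edge gives weight $2$ again.

If it is self-glued, with edges $a,a^2,a^3$, then $L$ has just one further triangle. We have $a\neq1$, for otherwise $\pi_1(N)$ would be a free product of cyclic groups. So $a,a^2,a^3$ are distinct edges, and $\pi_1(N)$ is generated by $a$ and the fourth edge $y$, with the further triangle as its only relator. The group is torsion-free and neither cyclic nor free, so $y$ occurs exactly twice in this triangle. The triangle is not a cone, so the relation is $y^2=a^{\pm k}$ with $k\in\{2,3\}$. Thus $N$ is $\KI$ or $X$.
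\end{proof}

\appendix
\section{On short presentations}

\begin{prop}\label{short:prop}
Let $N$ be compact, orientable and irreducible, with boundary a single incompressible torus. Suppose that $\pi_1(N)$ has a presentation of weight $w$. Then $w\geqslant2$. If $w=2$, then $N=\KI$. If $w=3$ and $H^1(N;\Z_2)=\Z_2$, then $N=X$.
\end{prop}
\begin{proof}
The group contains $\Z^2$ and is not a non-trivial free product. Among its presentations of weight at most $w$, take one with the least number $r\geqslant1$ of relators.

Every generator occurs at least twice, since one occurring once could be deleted with its relator. So the total length is at least $2r+2$, and the weight is at least $2$. If a generator occurs exactly twice, both occurrences lie in the same relator. Otherwise we could eliminate it, lowering $r$ without changing the weight.

If the weight is $2$, every generator occurs twice. The relators then involve disjoint sets of generators and define non-trivial free factors, so $r=1$. If the weight is $3$, all generators but one occur twice, so $\dim H^1(N;\Z_2)\geqslant r$, and again $r=1$. In both cases
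$$\pi_1(N)=\langle a,b\mid ab^ia^{\pm1}b^j\rangle\qquad\text{with }|i|+|j|\leqslant w .$$

With the minus sign we must have $ij\neq0$. The group is then $\Z^2$, the Klein bottle group, or $\Z[\frac12]\rtimes_{\pm2}\Z$. The first would give $N=T\times I$, and the last contains no $\Z^2$.

With the plus sign the relator is $(ab^i)^2b^{j-i}$, and $|j-i|\leqslant1$ is impossible. We get the Klein bottle group if $|j-i|=2$ and the trefoil group if $|j-i|=3$. Since $H^1(\KI;\Z_2)=\Z_2^2$, the statement follows from the two facts recalled at the start of Section~\ref{N:sec}.
\end{proof}

\end{document}
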